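# Scalar Curvature Stability of cscK Metrics and of the Penrose Inequality for Kähler Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every constant scalar curvature Kähler (cscK) metric on a compact manifold is stable in its Kähler class under a lower scalar curvature bound. If a metric in the class has scalar curvature at least the constant value minus $\varepsilon$, then, after an automorphism, its truncated $W^{1,2}$-distance from the cscK metric is $O(\sqrt\varepsilon)$. No bound on the Ricci curvature, diameter, Sobolev constant, volume form or entropy is assumed. Measured Gromov–Hausdorff convergence follows after excising sets of vanishing volume, with the optimal exponent for their boundary area. The same method proves stability of the Hein–LeBrun Penrose inequality for uniformly asymptotically Euclidean metrics in a Kähler class, and produces the scalar-flat limit. It also shows that all minimizing sequences for the Calabi energy in a cscK class converge modulo automorphisms.

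## 1. Introduction

### 1.1 Background

By the Positive Mass Theorem, Euclidean space is the only asymptotically Euclidean (AE) manifold with nonnegative scalar curvature and zero mass. Dong and Song [DS] proved that this is stable in dimension three: manifolds whose masses tend to zero converge to Euclidean space once sets of small boundary area are removed. Klemmensen [Kl] proved this for AE Kähler manifolds of all dimensions, by bounding the Hessians of the holomorphic coordinates in terms of the mass. Wang and Zhang [WZ] have since treated Riemannian manifolds of all dimensions. Without excision, Gromov–Hausdorff stability fails even for Kähler metrics [Me]. Related results are Dong's stability theorem for the three-dimensional Penrose inequality [Do] and the weak stability of complex tori due to Chu and Lee [CL].

Kähler geometry has two much larger families of rigidity statements, whose models are curved and almost never explicit.

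First, let $(X,g)$ be an AE Kähler manifold of complex dimension $m$. Hein and LeBrun [HL] showed that there is a proper holomorphic map $z\colon X\to\mathbb C^m$ which is biholomorphic outside a compact set. If $\sum n_jD_j$ is the divisor of $dz_1\wedge\dots\wedge dz_m$, their mass formula reads
$$\mathfrak m(g)=\mathfrak m_0+\frac{(m-1)!}{4(2m-1)\pi^m}\int_XR_g\,\mathrm{dvol}_g,\qquad \mathfrak m_0=\frac{(m-1)!}{(2m-1)\pi^{m-1}}\sum_jn_j\operatorname{Vol}(D_j).\tag{1.1}$$
The number $\mathfrak m_0$ depends only on the Kähler class. For $R_g\ge0$ this gives their Penrose inequality $\mathfrak m(g)\ge\mathfrak m_0$, with equality exactly for scalar-flat metrics.

Second, let $\omega_0$ be a cscK metric on a compact manifold, with scalar curvature $\bar R$. The average scalar curvature is cohomological, so any metric in $[\omega_0]$ with $R\ge\bar R$ is cscK. By [BB] it is the pullback of $\omega_0$ by an automorphism.

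We prove that both statements are stable. The arguments of [DS, Kl] rest on almost parallel gradient fields, which a curved model does not have. The estimates of Chen and Cheng [CC] require bounded entropy and bounded scalar curvature, and neither is available here.

### 1.2 Structure of the Paper

Throughout, manifolds are connected and $m\ge2$. The main estimate is the following.

**Theorem A** (Theorem 4.3). *Let $(X,\omega_0)$ be a compact cscK manifold with scalar curvature $\bar R$. There are $\varepsilon_0,C>0$ with the following property. If a Kähler metric $\omega\in[\omega_0]$ satisfies $R(\omega)\ge\bar R-\varepsilon$ with $0<\varepsilon\le\varepsilon_0$, then for some $\gamma\in\operatorname{Aut}_0(X)$ the tensor $h=\gamma^*\omega-\omega_0$ satisfies*
$$\int_{\{|h|\le1/2\}}\big(|h|^2+|\nabla h|^2\big)\,\omega_0^m+\int_{\{|h|>1/2\}}(2\omega_0+h)^m\le C\varepsilon.\tag{1.2}$$
*Norms and derivatives are those of $\omega_0$.*

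For a flat model, $|\nabla h|$ is comparable on $\{|h|\le1/2\}$ to the Hessians of the holomorphic coordinates. Thus (1.2) is a counterpart of the mass inequality of [Kl] for curved models.

**Definition.** Let $g_i,g$ be complete metrics on $X$ and let $\varepsilon_i\to0$. We say that $g_i\to g$ *after excision, with deficits $\varepsilon_i$*, if for every positive sequence $\xi_i\to0$ there are relatively compact open sets $Z_i$ such that:

1. $\sup_{X\setminus Z_i}|g_i-g|_g\to0$;
2. $\operatorname{Vol}_{g_i}(Z_i)+\operatorname{Vol}_g(Z_i)\to0$;
3. $\operatorname{Area}_{g_i}(\partial Z_i)\le\varepsilon_i^{\frac{2m-1}{2m-2}}/\xi_i$ for large $i$;
4. $X\setminus Z_i$, with the length metric and volume induced by $g_i$, converges to $(X,g)$ in the measured Gromov–Hausdorff sense (pointed, if $X$ is noncompact).

**Theorem B** (Theorem 5.2). *Let $(X,\omega_0)$ be a compact cscK manifold, and let $\omega_i\in[\omega_0]$ be Kähler metrics with $R(\omega_i)\ge\bar R-\varepsilon_i$, where $0<\varepsilon_i\to0$. Then there are $\gamma_i\in\operatorname{Aut}_0(X)$ such that $\gamma_i^*\omega_i\to\omega_0$ after excision, with deficits $\varepsilon_i$.*

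This covers every compact Kähler–Einstein manifold, of any sign. For example, take Kähler metrics on $\mathbb{CP}^m$ with scalar curvature at least that of the Fubini–Study metric and with volumes tending to the Fubini–Study volume. Up to automorphisms and excision, they converge to the Fubini–Study metric. The powers of $\varepsilon$ in Theorems A and B are optimal (Section 6).

**Theorem C** (Theorem 5.3). *Let $z\colon X\to\mathbb C^m$ be as above, and fix $b,r_0>0$ and $\tau>m-1$. Let $g_i$ be Kähler metrics on $X$ in one Kähler class, with nonnegative integrable scalar curvature and*
$$|\partial^k(g_i-g_{\rm Eucl})|\le b|z|^{-\tau-k}\qquad(|z|\ge r_0,\ 0\le k\le3).\tag{1.3}$$
*Suppose that $\varepsilon_i=\mathfrak m(g_i)-\mathfrak m_0\to0$. Then the class contains a smooth scalar-flat AE Kähler metric $g$ such that, along a subsequence, $g_i\to g$ after excision, with deficits $\varepsilon_i$.*

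The existence of $g$ is part of the conclusion; for its uniqueness see [Ya]. The area exponent is the one obtained in [Kl] for Euclidean space. In contrast to the excision theorem of [Kl], Theorem C fixes the complex manifold and assumes uniform asymptotics. We do not know whether (1.3) can be dropped.

The core of all three proofs is a convergence statement that needs no pointwise curvature bound.

**Theorem D** (Theorem 3.4). *Let $(X,\omega_0)$ be a compact cscK manifold, and let $\omega_i\in[\omega_0]$ be Kähler metrics with $\int_X|R(\omega_i)-\bar R|\,\omega_i^m\to0$. Then there are $\gamma_i\in\operatorname{Aut}_0(X)$ such that $\gamma_i^*\omega_i\to\omega_0$ and $\gamma_i^*\omega_i^m\to\omega_0^m$ strongly in $L^1$.*

In particular, this applies to every minimizing sequence for the Calabi energy $\int(R-\bar R)^2\omega^m$.

The difficulty is that the metrics may have wells, in which the potential and the entropy are uncontrolled. We handle them in two steps.

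- A semilinear equation confines the effect of the excess curvature to a set of small volume. Consequently, a volume form that concentrates less than a fixed amount can concentrate only in proportion to the $L^1$-error of the scalar curvature (Proposition 3.1).
- We compare the K-energy of the metric with that of an envelope which has the same wells. The uncontrolled parts of the two entropies cancel exactly (Proposition 3.2).

Section 2 collects the background, and Section 3 proves Theorem D. Section 4 derives the integral inequality, Section 5 proves the two stability theorems, and Section 6 gives the examples.

## 2. Kähler Potentials and the K-Energy

### 2.1 Notation and Known Results

In Sections 2–4, $(X,\omega_0)$ is a compact Kähler manifold, scaled so that $\int\omega_0^m=1$. Integrals with no measure indicated, and the volume $|V|$ of a set $V$, refer to $\omega_0^m$. The total variation of a measure is $\|\cdot\|$.

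We use $dd^c=i\partial\bar\partial$, $\Delta_\omega=\operatorname{tr}_\omega dd^c$ and $R(\omega)=\operatorname{tr}_\omega\operatorname{Ric}(\omega)$, which is half the Riemannian scalar curvature. Its average is $\bar R$. An index $0$ refers to $\omega_0$. Let $\mathcal H$ be the set of smooth $\varphi$ with $\omega_\varphi=\omega_0+dd^c\varphi>0$. For $\omega=\omega_\varphi$ put
$$\mu=\omega^m=f\omega_0^m,\quad F=\log f,\quad S=\operatorname{tr}_\omega\omega_0,\quad h=\omega-\omega_0,\quad\mathcal D=\int(\sqrt f-1)^2.$$
Then $\Delta_\omega\varphi=m-S$ and $\Delta_\omega F=\operatorname{tr}_\omega\operatorname{Ric}_0-R(\omega)$. The squared Hellinger distance $\mathcal D$ is unchanged when $\mu$ and $\omega_0^m$ are pulled back by the same diffeomorphism.

To treat the compact and AE cases together, fix *data* $(c,\nu)$. Here $c\in\mathbb R$, and $\nu\ge0$ is a smooth top-degree form with $c+\int_X\nu=\bar R$. We consider the equation
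$$R(\omega)\,\omega^m=c\,\omega^m+\nu\tag{2.1}$$
and the error $\delta(\omega)=\|R(\omega)\omega^m-c\,\omega^m-\nu\|$. The case $c=0$, $\nu>0$ was introduced by Sha [Sh].

For bounded $\omega_0$-plurisubharmonic ($\omega_0$-psh) functions $u,v$, set
$$E(u)=\frac1{m+1}\sum_{j=0}^m\int u\,\omega_u^j\wedge\omega_0^{m-j},$$
$$\sigma(u,v)=\nu+\frac c{m+1}\sum_{j=0}^m\omega_u^j\wedge\omega_v^{m-j}-\operatorname{Ric}_0\wedge\sum_{j=0}^{m-1}\omega_u^j\wedge\omega_v^{m-1-j}.$$
The signed measure $\sigma(u,v)$ has total mass zero. The functional $\mathcal J(u)=\int u\,\sigma(u,0)$ satisfies
$$\mathcal J(u)-\mathcal J(v)=\int(u-v)\,\sigma(u,v),\tag{2.2}$$
and $|\mathcal J(u)|\le C|E(u)|$ for $u\le0$. With the entropy $H(\varphi)=\int F\,d\mu$, put $\mathcal M=H+\mathcal J$. The critical points of $\mathcal M$ solve (2.1). For the data $(\bar R,0)$, it is the K-energy $\mathcal M_K$.

At a solution of (2.1), put $\rho=\nu/\omega^m$. The linearization of $(R-c)\omega^m$ is then $v\mapsto-\mathcal Lv\,\omega^m$, where $\mathcal L$ is self-adjoint and
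$$\mathcal Lv=\Delta^2v+\langle\operatorname{Ric},dd^cv\rangle-\rho\Delta v,\qquad\int v\mathcal Lv\,\omega^m=\int\big(|\bar\partial\nabla^{1,0}v|^2+\rho|\partial v|^2\big)\omega^m.\tag{2.3}$$

Besides the Bedford–Taylor calculus and the comparison principle, we use the following results.

**(F1)** There are $\alpha,C>0$ such that $\int e^{-\alpha u}\le C$ for all $\omega_0$-psh $u$ with $\sup u=0$ [GZ]. For each $p>0$, every $\omega_0$-psh $u$ of sufficiently small $L^1$-norm satisfies $\int e^{-pu}\le2$ [DK].

**(F2)** (Yau, Kołodziej; see [GZ].) Every smooth positive probability density is that of some $\omega_\varphi^m$ with $\varphi\in\mathcal H$. An $L^2$-bound on the density bounds the oscillation of the potential. Convergence of densities in $L^2$ implies uniform convergence of normalized potentials.

**(F3)** [DR] For smooth $\Phi$, the largest $\omega_0$-psh function $P\le\min(0,\Phi)$ has bounded Laplacian. On $\Sigma=\{P=\Phi<0\}$ we have $\omega_\Phi\ge0$, and
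$$\omega_P^m=1_{\{P=0\}}\omega_0^m+1_\Sigma\,\omega_\Phi^m.$$
In particular $|\{P<0\}|=\int_\Sigma\omega_\Phi^m$.

**(F4)** [Ch, BB] For $\varphi,\phi\in\mathcal H$, the initial velocity $v$ of the weak geodesic from $\varphi$ to $\phi$ satisfies $-\|\phi-\varphi\|_\infty\le v\le\phi-\varphi$ and
$$E(\phi)-E(\varphi)=\int v\,\omega_\varphi^m,\qquad\mathcal M_K(\phi)-\mathcal M_K(\varphi)\ge\int v\,(\bar R-R(\omega_\varphi))\,\omega_\varphi^m.$$

**(F5)** [BBEGZ, BDL1] Normalized potentials of bounded entropy form a precompact set in the finite energy space $(\mathcal E^1,d_1)$. On this space $E$ and $\mathcal J$ are continuous, and $H$ is lower semicontinuous.

**(F6)** [BDL2] Suppose that $\omega_0$ is cscK. Then $\mathcal M_K$ is invariant under $\operatorname{Aut}_0(X)$, and its minimizers in $\mathcal E^1$ are the potentials of the orbit of $\omega_0$. Moreover, each $\omega_\psi$ has a pullback $\omega_{\psi'}$ with $\sup\psi'=0$ and $|E(\psi')|\le C(1+\mathcal M_K(\psi))$.

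**(F7)** [CC] Normalized potentials in $\mathcal H$ with bounded entropy and bounded scalar curvature are bounded in $C^{3,1/2}$.

### 2.2 Three Elementary Estimates

Within a Kähler class, the volume form controls the metric in an integral sense. Let $\Omega=\{|h|\le1/2\}$. Define $N=|h|^2$ on $\Omega$ and $N=(\omega+\omega_0)^m/\omega_0^m$ on $X\setminus\Omega$.

**Lemma 2.1.** *There is a constant $C=C(m)$ with $C^{-1}\mathcal D\le\int N\le C\mathcal D$.*

*Proof.* Let $\lambda_j$ be the eigenvalues of $\omega$ with respect to $\omega_0$. Put
$$q=\prod_j\frac{1+\lambda_j}2,\qquad Q=q-\sqrt f+(\sqrt f-1)^2.$$
Since $\int q=\int f=1$, we have $\int Q=\frac32\mathcal D$. By the arithmetic–geometric mean inequality, $Q>0$ on $[0,\infty)^m$ except at $(1,\dots,1)$. Near that point $Q$ is comparable to $|h|^2$. Finally $q-\frac54\le Q\le Cq$. Hence $Q$ and $N$ are comparable. ∎

**Lemma 2.2.** *If $\varphi\in\mathcal H$ and $\phi$ is $\omega_0$-psh with bounded Laplacian, then*
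$$\mathcal M(\varphi)\le\mathcal M(\phi)+\delta(\omega_\varphi)\,\|\phi-\varphi\|_\infty.$$

*Proof.* We have $\mathcal M(u)=\mathcal M_K(u)+(c-\bar R)E(u)+\int u\,\nu$. For $\phi\in\mathcal H$, (F4) and $\nu\ge0$ give
$$\mathcal M(\phi)-\mathcal M(\varphi)\ge\int v\,\big(c\,\omega_\varphi^m+\nu-R(\omega_\varphi)\omega_\varphi^m\big),$$
which implies the claim. In general, approximate the density of $\omega_\phi^m$ boundedly almost everywhere by smooth positive densities, and use (F2). ∎

The next lemma follows an argument of Błocki [Bł]. We need the linear dependence on $T$. Put $\kappa=2^{-m}$.

**Lemma 2.3.** *If $u,v$ are $\omega_0$-psh and $|u|,|v|\le T$ with $T\ge1$, then*
$$|\mathcal J(u)-\mathcal J(v)|\le CT\,\|\omega_u^m-\omega_v^m\|^\kappa.$$

*Proof.* Put $\eta=\|\omega_u^m-\omega_v^m\|\le2$, $w=u-v$, $p=(u+v)/2$, and
$$a_j=\int i\partial w\wedge\bar\partial w\wedge\omega_0^j\wedge\omega_p^{m-1-j}\qquad(0\le j\le m-1).$$
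If $\Theta$ is a product of $m-1$ factors from $\omega_0,\omega_u,\omega_v$, integration by parts gives $\int i\partial u\wedge\bar\partial u\wedge\Theta\le2T$. The same holds for $v$ and $p$. Also $a_0\le C\int w(\omega_v^m-\omega_u^m)\le CT\eta$.

Write $\omega_0=\omega_p-dd^cp$ and integrate by parts. By the Cauchy–Schwarz inequality and $\omega_u,\omega_v\le2\omega_p$,
$$a_{j+1}\le a_j+\Big|\int i\partial w\wedge\bar\partial p\wedge(\omega_u-\omega_v)\wedge\omega_0^j\wedge\omega_p^{m-2-j}\Big|\le a_j+C\sqrt{Ta_j}.$$
Thus $a_j\le CT\eta^{2^{-j}}$.

In (2.2), replace the factors $\omega_u,\omega_v$ by $\omega_0$, one at a time. Since $\pm\operatorname{Ric}_0\le C\omega_0$, each replacement costs at most $C(T\max a_j)^{1/2}$ after integration by parts. What remains is the integral of $w$ against a fixed smooth form of mass zero. The Poincaré inequality bounds it by $Ca_{m-1}^{1/2}$. ∎

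## 3. Convergence of Volume Forms via Truncation

### 3.1 Scalar Curvature and Concentration of Volume

The following estimate builds on the $C^0$-estimate of [CC] and on the envelope method of [GL]. The additional ingredient is equation (3.2), of the type studied by Brezis and Strauss [BS]. It acts as a Calderón–Zygmund decomposition of the scalar curvature, and it requires no control of the geometry of $\omega$.

**Proposition 3.1.** *There are $\theta,C>0$, depending only on $\omega_0$ and on bounds for $|c|$ and $\nu/\omega_0^m$, with the following property. Suppose that $\delta(\omega)\le\theta$, and that $\mu(F>T)\le\theta$ for some $T\ge1$. Then every Borel set $V$ satisfies*
$$\mu(V)\le3\delta(\omega)+e^{CT}|V|^{1-\frac1{2m}}.\tag{3.1}$$

*Proof.* Write $\delta=\delta(\omega)$ and normalize $\sup\varphi=0$. Choose a smooth $\beta\ge(R(\omega)-c-\nu/\mu)_+$ with $\int\beta\,d\mu\le2\delta<1$. The functional
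$$u\mapsto\int\big(\tfrac12|\partial u|_\omega^2+\log\cosh u-\beta u\big)\,d\mu$$
is convex, and it is coercive on $W^{1,2}$ because $\int\beta\,d\mu<1$. Its minimizer is a smooth solution of
$$\Delta_\omega u=\tanh u-\beta.\tag{3.2}$$
The minimum principle gives $u\ge0$. Integrating (3.2) then gives
$$\mu(u>1)\le3\delta.\tag{3.3}$$

Let $\chi$ be smooth and convex, constant on $(-\infty,0]$, and equal to the identity on $[1,\infty)$. Put $G=\chi(F-u)\ge F-u$. We have
$$\Delta_\omega(F-u)\ge\operatorname{tr}_\omega\operatorname{Ric}_0-c-\nu/\mu-1.$$
Where $F-u>0$ we have $F>0$, so $\nu/\mu$ is bounded there. Hence $\Delta_\omega G\ge-A(1+S)$ on $X$, with a uniform constant $A$.

By (F1), $\mu(\varphi<-T')\le\theta+Ce^{T-\alpha T'}\le2\theta$ for $T'=C_\theta T$. Define
$$\Phi=2(\varphi+T')+\frac{T-G}A.$$
Then $\{\Phi<0\}\subset\{\varphi<-T'\}\cup\{F>T\}$, so $\mu(\Phi<0)\le3\theta$. Moreover
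$$\operatorname{tr}_\omega\omega_\Phi\le S+2(m-S)+(1+S)=2m+1.$$
Thus $\omega_\Phi^m\le3^m\mu$ wherever $\omega_\Phi\ge0$. The envelope $P$ of (F3) therefore satisfies $|\{P<0\}|\le3^{m+1}\theta$.

For small $\theta$ this forces $\sup P=0$, and (F1) gives $\|P\|_{L^1}\le C\sqrt\theta$. By the second part of (F1), we can fix $\theta$ so that $\int e^{-2mAP}\le2$. Since $G\le T+2AT'-AP$, we obtain $\int e^{2mG}\le e^{CT}$.

On $\{u\le1\}$ we have $f\le e^{G+1}$. Now (3.3) and Hölder's inequality give (3.1). ∎

### 3.2 Truncating the K-Energy

The next result plays the role of the truncation estimates for second order equations with $L^1$ data [BG].

**Proposition 3.2.** *Let $t\ge1$ and suppose that $\eta:=\mu(F>t)+e^{-t}\le1/2$. Then there is $\psi\in\mathcal H$ with*
$$\sup\psi=0,\qquad\|\psi\|_\infty\le Ct,\qquad\|\omega_\psi^m-\mu\|\le C\eta,\qquad\mathcal M(\psi)\le Ct\,\big(\delta(\omega)+\eta^\kappa\big).$$

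*Proof.* **Part 1: the potential $\psi$.** Choose a smooth $\tilde F$ that equals $F$ on $\{F\le t\}$ and satisfies $t\le\tilde F\le\min(F,t+1)$ elsewhere. Solve $\omega_\psi^m=ae^{\tilde F}\omega_0^m$ with $\sup\psi=0$. The normalizing constant satisfies $1\le a\le1+2\eta$. Hence $\|\omega_\psi^m-\mu\|\le C\eta$ and
$$H(\psi)\le\int_{\{F\le t\}}F\,d\mu+Ct\eta.\tag{3.4}$$

To bound $\psi$, solve $\omega_w^m=a'e^{-\alpha\psi/2}\omega_0^m$ with $\sup w=0$. By (F1) and (F2), $C^{-1}\le a'\le1$ and $|w|\le C$. At a minimum of $\psi-w$ we have $\omega_w^m\le\omega_\psi^m\le2e^{t+1}\omega_0^m$. So $\psi\ge-Ct$ at that point, and therefore everywhere.

**Part 2: an envelope with the same wells.** Normalize $\sup\varphi=0$. By (F1) there is $T=Ct$ with
$$\mu(\varphi\le-T)\le\mu(F>t)+Ce^{t-\alpha T}\le\eta.$$
Let $P$ and $\Sigma$ be given by (F3) for $\Phi=\varphi+T$. Then
$$\varphi\le P\le\varphi+T,\qquad|\{P<0\}|=\mu(\Sigma)\le\eta,\qquad H(P)=\int_\Sigma F\,d\mu.$$
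When we apply Lemma 2.2 with $\phi=P$, the entropy over $\Sigma$ cancels:
$$\int_{X\setminus\Sigma}F\,d\mu+\mathcal J(\varphi)-\mathcal J(P)\le\delta(\omega)T.$$
Also $\int_{\{F\le t\}}F\,d\mu\le\int_{X\setminus\Sigma}F\,d\mu+t\mu(\Sigma)$. With (3.4) this gives
$$H(\psi)+\mathcal J(\varphi)-\mathcal J(P)\le Ct\,(\delta(\omega)+\eta).\tag{3.5}$$

**Part 3: the energy terms.** Put $V=\{\varphi\le-3T\}$ and $p=(\varphi+P)/4\le0$. On $V$ we have $P\le\varphi+T<\varphi/2\le p$. The comparison principle gives
$$\int_V\omega_p^m\le\int_{\{P<p\}}\omega_P^m\le\int_{\{P<0\}}\omega_P^m\le\eta.$$
Since $\omega_p=\frac12\omega_0+\frac14\omega_\varphi+\frac14\omega_P$, every mixed Monge–Ampère measure of $\omega_0,\omega_\varphi,\omega_P$ has mass at most $4^m\eta$ on $V$.

Let $\varphi'=\max(\varphi,-3T)$ and $P'=\max(P,-3T)$. These agree with $\varphi$ and $P$ on the open set $X\setminus V$. All mixed measures have total mass one, so those of $\omega_0,\omega_{\varphi'},\omega_{P'}$ also have mass at most $4^m\eta$ on $V$. Both $|\varphi-P|$ and $|\varphi'-P'|$ are at most $T$. By (2.2),
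$$\big|\mathcal J(\varphi)-\mathcal J(P)-\mathcal J(\varphi')+\mathcal J(P')\big|\le CT\eta.$$

The same mass bounds show that $\|\omega_{\varphi'}^m-\omega_\psi^m\|\le C\eta$ and $\|\omega_{P'}^m-\omega_0^m\|\le C\eta$. Lemma 2.3 gives
$$|\mathcal J(\varphi')-\mathcal J(\psi)|+|\mathcal J(P')|\le Ct\eta^\kappa.$$
Inserting the last two estimates into (3.5) completes the proof. ∎

### 3.3 Obtaining Convergence from Coercivity

For Theorem C we must solve (2.1) with $c=0$. For $\nu>0$ the following lemma is due to Sha [Sh]. We include a proof because our $\nu$ vanishes on an open set.

**Lemma 3.3.** *Suppose that $[\omega_0]$ contains a Kähler metric with $R\ge0$ and $R\not\equiv0$. Then for all data $(0,\nu)$, equation (2.1) has a smooth solution, and at this solution $\ker\mathcal L=\mathbb R$. Moreover $H\le C\mathcal M+C$ on $\mathcal H$.*

*Proof.* Here $\bar R>0$, so $\nu\ne0$. By (2.3), the gradient of an element of $\ker\mathcal L$ is holomorphic and vanishes on an open set. Thus $\ker\mathcal L=\mathbb R$ at any solution, and $\varphi\mapsto R(\omega_\varphi)\omega_\varphi^m$ is locally invertible there, modulo constants, onto forms of mass $\bar R$. In particular, the class contains a metric $\omega_+$ with $R(\omega_+)\ge c_+>0$.

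This metric solves (2.1) for the data $(c_+,\nu_+)$, where $\nu_+=(R(\omega_+)-c_+)\omega_+^m$. By Lemma 2.2, the corresponding functional $\mathcal M_+$ is bounded below. For $\sup\varphi=0$, (F1) gives
$$\mathcal M(\varphi)=\mathcal M_+(\varphi)-c_+E(\varphi)+\int\varphi\,(\nu-\nu_+)\ge c_+|E(\varphi)|-C.$$
Hence $H=\mathcal M-\mathcal J\le C\mathcal M+C$, uniformly for bounded $\nu$.

Now apply the continuity method along the segment from $R(\omega_+)\omega_+^m$ to $\nu$. Openness was just shown. Solutions minimize their functionals, so they have bounded entropy. Proposition 3.1 applies with $\delta=0$ and a fixed $T$. Taking $V=\{f>s\}$ gives $|V|\le Cs^{-2m}$. Thus $f$ is bounded in $L^2$, and $\varphi$ is bounded by (F2).

For a large constant $A$ we have $\Delta_\omega(F+A\varphi)\le Am-S$. At a minimum of $F+A\varphi$, this bounds $S$ above and hence $F$ below. So $F\ge-C$ everywhere, and $R(\omega)$ is bounded. Closedness follows from (F7) and Schauder estimates. ∎

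We call $\omega_0$ a *model* if it solves (2.1) in one of two cases:

- **(a)** $\nu=0$, so that $\omega_0$ is cscK. We set $\mathcal G=\operatorname{Aut}_0(X)$.
- **(b)** $c=0$ and $\nu\ne0$. We let $\mathcal G$ be the trivial group.

In both cases $\mathcal M\ge0$. By (F6) or Lemma 3.3, for each $\psi\in\mathcal H$ there is $\gamma\in\mathcal G$ with
$$H(\gamma^*\omega_\psi)\le C(1+\mathcal M(\psi)).\tag{3.6}$$

**Theorem 3.4.** *Let $\omega_0$ be a model and let $\omega_i\in[\omega_0]$ be Kähler metrics with $\delta(\omega_i)\to0$. Then $\inf_{\gamma\in\mathcal G}\mathcal D(\gamma^*\omega_i)\to0$.*

Together with Lemma 2.1, case (a) gives Theorem D.

*Proof.* It suffices to prove the claim along a subsequence. Choose positive $\delta_i\ge\delta(\omega_i)$ with $\delta_i\to0$.

**Part 1: the volume does not concentrate.** Let $T(\omega)$ be the least $T\ge1$ with $\mu(F>T)\le\theta$. After pulling back, we may assume that
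$$T_i:=T(\omega_i)\le1+\inf_{\gamma\in\mathcal G}T(\gamma^*\omega_i).$$
Since $|\{F_i>t\}|\le e^{-t}$, Proposition 3.1 gives
$$\mu_i(F_i>t)\le3\delta_i+e^{C_1T_i-t/2}.\tag{3.7}$$

Suppose that $T_i\to\infty$ along a subsequence. Apply Proposition 3.2 with $t=2(C_1+1)T_i$. It gives $\psi_i$ with $\|\omega_{\psi_i}^m-\mu_i\|\to0$ and $\mathcal M(\psi_i)=o(T_i)$. By (3.6), there are $\gamma_i\in\mathcal G$ such that $\gamma_i^*\omega_{\psi_i}$ has entropy $o(T_i)$.

Let $V_i$ be the set where the density of $\gamma_i^*\mu_i$ exceeds $e^{T_i/2}$, so that $|V_i|\le e^{-T_i/2}$. The inequality $sx\le(x\log x-x+1)+e^s$ yields
$$\frac{T_i}2\int_{V_i}\gamma_i^*\omega_{\psi_i}^m\le o(T_i)+1.$$
Therefore $\gamma_i^*\mu_i(V_i)\to0$, and $T(\gamma_i^*\omega_i)\le T_i/2$ for large $i$. This contradicts our choice of pullback. So $T_i$ is bounded.

**Part 2: identifying the limit.** Take $t=2|\log\delta_i|$ in (3.7) and in Proposition 3.2. We obtain new potentials $\psi_i$ with
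$$\|\omega_{\psi_i}^m-\mu_i\|\le C\delta_i,\qquad\|\psi_i\|_\infty\le C|\log\delta_i|,\qquad\mathcal M(\psi_i)\le C\delta_i^\kappa|\log\delta_i|.\tag{3.8}$$
We claim that, after pulling back and passing to a subsequence, $\psi_i$ converges in $\mathcal E^1$ to a constant. In case (a) this follows from (3.6), (F5) and (F6).

In case (b), (3.6) and (F5) give a limit $\psi\in\mathcal E^1$. We use a perturbation in the spirit of [BB, BDL2]. Let $p$ be a smooth probability density, and solve $\mathcal Lv=1-p$. For the data $(-s,\nu+sp\,\omega_0^m)$, the potential $sv$ has error $O(s^2)$, and the corresponding functional has value $O(s^2)$ there. Lemma 2.2 gives, for small $s>0$,
$$\mathcal M(\psi_i)+s\Big(\int\psi_ip-E(\psi_i)\Big)\ge-C_ps^2(1+\|\psi_i\|_\infty).$$
Take $s=\delta_i^{\kappa/2}$, divide by $s$, and use (3.8). In the limit $\int\psi p\ge E(\psi)$. As $p$ is arbitrary, $w=\psi-E(\psi)\ge0$. But $0=E(w)\ge\frac1{m+1}\int w$, so $w=0$. This proves the claim.

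It follows that $H(\psi_i)=\mathcal M(\psi_i)-\mathcal J(\psi_i)\to0$. By Pinsker's inequality $\|\omega_{\psi_i}^m-\omega_0^m\|\to0$. The first estimate in (3.8) and $\mathcal D\le\|\mu-\omega_0^m\|$ finish the proof. ∎

## 4. The Integral Inequality

Let $\omega_0$ be a model and put $\rho=\nu/\omega_0^m=R_0-c$. In this section we assume that
$$r:=R(\omega)-c-\rho e^{-F}\ge-\varepsilon,\qquad0\le\varepsilon\le1.\tag{4.1}$$
Since $\int r\,d\mu=0$, this gives $\delta(\omega)=\int|r|\,d\mu\le2\varepsilon$. We have
$$\Delta_\omega F=\mathfrak e-r,\qquad\mathfrak e:=\operatorname{tr}_\omega\operatorname{Ric}_0-c-\rho e^{-F}.\tag{4.2}$$
On $\Omega$ we have $\mathfrak e=-\langle\operatorname{Ric}_0,h\rangle+\rho\operatorname{tr}_0h+O(|h|^2)$. Off $\Omega$ we have $|\mathfrak e|f\le CN$.

### 4.1 A Gradient Estimate

We use the quantity from the $W^{2,p}$-estimate of [CC], and keep track of its first order terms.

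**Proposition 4.1.** *If (4.1) holds and $\mathcal D$ is sufficiently small, then $\int_\Omega|\nabla h|^2\le C(\varepsilon+\mathcal D)$.*

*Proof.* Multiply (4.2) by $F$ truncated to $[-m-1,m+1]$, and integrate against $\mu$. By Lemma 2.1,
$$\int_{\{|F|\le m+1\}}|\partial F|_\omega^2\,d\mu\le C(\varepsilon+\mathcal D).\tag{4.3}$$
Note that $|F|<m$ on $\Omega$.

Normalize $\int\varphi=0$, so that $\varphi\le C$. Let $\Lambda=\operatorname{tr}_0\omega$. In a unitary frame for $\omega_0$ that diagonalizes $\omega$, the Aubin–Yau formula is
$$\Delta_\omega\log\Lambda=K+\frac{\Delta_0F+\mathcal R}\Lambda,$$
where
$$\mathcal R=\sum_{j<k}R^0_{j\bar jk\bar k}\Big(\frac{\lambda_j}{\lambda_k}+\frac{\lambda_k}{\lambda_j}-2\Big),\qquad K=\frac1\Lambda\sum_{j,k,l}\frac{|\nabla_lh_{j\bar k}|^2}{\lambda_j\lambda_k}-|\partial\log\Lambda|_\omega^2\ge0.$$
For a constant $A$, put $B=F+A\varphi$, $u=\frac\Lambda me^{-F-B}$, and
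$$W=\frac{\mathcal R}\Lambda-2\mathfrak e+A(S-m)-A\Big(1-\frac m\Lambda\Big).$$
Since $\rho\ge0$, we can fix $A$ so that $W\ge S-C$. We have
$$\Delta_\omega\log u=K+\frac{\Delta_0B}\Lambda+W+2r,\qquad\frac u\Lambda\,\mu=\frac1me^{-B}\omega_0^m.$$
The identity $\int\Delta_\omega u\,d\mu=0$ and an integration by parts therefore give
$$\int u\big(K+|\partial\log u|_\omega^2\big)d\mu+\frac1m\int e^{-B}|\partial B|_0^2+\int uW\,d\mu\le2\varepsilon\int u\,d\mu.\tag{4.4}$$

Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ and $\varphi_2$ are the Green potentials of $1_{X\setminus\Omega}\operatorname{tr}_0h$ and $1_\Omega\operatorname{tr}_0h$. Fix $1<q<m/(m-1)$. By Lemma 2.1,
$$\|\varphi_1\|_{L^q}\le C\mathcal D,\qquad\|\varphi_2\|_{L^2}^2\le C\mathcal D,\qquad|\varphi_2|\le C.$$
For small $\mathcal D$, (F1) bounds $e^{-2A\varphi}$ in $L^{q/(q-1)}$. Considering $|\varphi_1|\le1$ and $|\varphi_1|>1$ separately, we find $(e^{-A\varphi}-1)^2\le C\varphi_2^2+C|\varphi_1|e^{-2A\varphi}$. Hence
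$$\int(e^{-A\varphi}-1)^2\le C\mathcal D.\tag{4.5}$$

On $\{W\le3\}$ the function $S$ is bounded. Since $\Lambda e^{-F}\le S^{m-1}$, we have $uf\le Ce^{-A\varphi}$ there. By (4.4), $\int u(W-2)\,d\mu\le0$, and so
$$\int u\,d\mu\le C\int_{\{W\le3\}}u\,d\mu\le C.$$

On $\Omega$ we have $ufW=e^{-A\varphi}\big(\ell(h)+O(|h|^2)\big)$, where
$$\ell(h)=2\langle\operatorname{Ric}_0,h\rangle-2\rho\operatorname{tr}_0h-A\big(1+\tfrac1m\big)\operatorname{tr}_0h.$$
Off $\Omega$ we have $ufW\ge-Ce^{-A\varphi}$ and $1+|h|\le CN$. In both cases
$$ufW\ge\ell(h)-CN-C(e^{-A\varphi}-1)^2.$$
The Bianchi identity gives $\int\langle\operatorname{Ric}_0,dd^c\varphi\rangle=\int R_0\Delta_0\varphi$. As $R_0-\rho$ is constant, $\int\ell(h)=0$. Therefore $\int uW\,d\mu\ge-C\mathcal D$, by Lemma 2.1 and (4.5).

Thus the first two terms of (4.4) are at most $C(\varepsilon+\mathcal D)$. On $\Omega$ the weights $u$ and $e^{-B}$ are bounded below, and
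$$|\nabla h|^2\le C\big(K+|\partial\log\Lambda|^2\big)\le C\big(K+|\partial\log u|^2+|\partial B|^2+|\partial F|^2\big).$$
Together with (4.3), this proves the proposition. ∎

The Sobolev inequality for $\min(|h|,1/2)$ now gives
$$|\{|h|\ge s\}|\le C\Big(\frac{\varepsilon+\mathcal D}{s^2}\Big)^{\frac m{m-1}}\qquad(0<s\le1/2).\tag{4.6}$$

The constants in Propositions 3.1 and 4.1 involve the model only through curvature bounds, (F1), and the Green function and Sobolev estimates. They are therefore uniform along a $C^2$-convergent sequence of models.

### 4.2 Obtaining the Linear Rate

**Proposition 4.2.** *Let $\omega_i^0$ be models in one Kähler class, with the same $c$, converging in $C^2$ to a model $\omega_0$. Suppose that $\omega_i$ satisfies (4.1) relative to $\omega_i^0$, with constant $\varepsilon_i$. Define $f_i$ and $\mathcal D_i$ relative to $\omega_i^0$. If $0<\mathcal D_i\to0$ and $\varepsilon_i/\mathcal D_i\to0$, then along a subsequence*
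$$\frac{\sqrt{f_i}-1}{\sqrt{\mathcal D_i}}\to\frac12\Delta_0v\quad\text{in }L^2,\qquad\text{for some }v\in\ker\mathcal L.$$

*Proof.* We omit the index $i$. Let $V=\{|h|>1/4\}$. By (4.6), and by Proposition 3.1 with $T=1$,
$$|V|+\mu(V)\le6\varepsilon+C\mathcal D^{\frac{2m-1}{2m-2}}=o(\mathcal D).\tag{4.7}$$

Let $\zeta$ be a cutoff equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. By Proposition 4.1, $\zeta(|h|)h/\sqrt{\mathcal D}$ is bounded in $W^{1,2}$. It subconverges in $L^2$ to a form $h_\infty$. Since $\int_V|h|\le C\mathcal D$, also $h/\sqrt{\mathcal D}\to h_\infty$ in $L^1$. Hence $h_\infty=dd^cv$ for some $v$. Taylor expansion off $V$, together with (4.7), gives the stated $L^2$-convergence.

To find the equation for $v$, take a smooth $\Theta$ that is the identity on $[-m,m]$ and is locally constant outside $[-m-1,m+1]$. Then
$$\Delta_\omega\Theta(F)-\mathfrak e=(\Theta'(F)-1)\mathfrak e-\Theta'(F)r+\Theta''(F)|\partial F|_\omega^2.$$
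By Lemma 2.1 and (4.3), the right side is $O(\mathcal D)$ in $L^1(\mu)$. Integrate against a smooth function $\xi$, move the Laplacian onto $\xi$, and divide by $\sqrt{\mathcal D}$. Each resulting integrand differs from its linear part in $h$ by at most $CN/\sqrt{\mathcal D}$. In the limit,
$$\int\Big(\Delta_0v\,\Delta_0\xi+\xi\big(\langle\operatorname{Ric}_0,dd^cv\rangle-\rho\Delta_0v\big)\Big)=0.$$
So $\mathcal Lv=0$, and $v$ is smooth by ellipticity. ∎

**Theorem 4.3.** *Let $\omega_0$ be cscK. If $\varepsilon>0$ is sufficiently small and $\omega\in[\omega_0]$ has $R(\omega)\ge\bar R-\varepsilon$, then (1.2) holds for some $\gamma\in\operatorname{Aut}_0(X)$.*

*Proof.* By Lemma 2.1 and Proposition 4.1, it suffices to show that $\inf_\gamma\mathcal D(\gamma^*\omega)\le C\varepsilon$. Suppose this fails along a sequence with $\varepsilon_i\to0$. After pulling back, we may assume that
$$\mathcal D_i=\mathcal D(\omega_i)\le2\inf_\gamma\mathcal D(\gamma^*\omega_i),\qquad\varepsilon_i/\mathcal D_i\to0.$$
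Theorem 3.4 gives $\mathcal D_i\to0$. Let $v$ be given by Proposition 4.2.

By (2.3), $\nabla v$ is real holomorphic. Its flow provides automorphisms $\gamma_i$ with
$$\gamma_i^*\omega_0=\omega_0+\sqrt{\mathcal D_i}\,dd^cv+O(\mathcal D_i).$$
The squared Hellinger distance between $\mu_i$ and $\gamma_i^*\omega_0^m$ is then $o(\mathcal D_i)$. That is, $\mathcal D((\gamma_i^{-1})^*\omega_i)=o(\mathcal D_i)$, a contradiction. ∎

## 5. Stability of cscK Metrics and of the Penrose Inequality

Removing a small set can increase distances, so we first enlarge the set. Statements of this kind originate in [DS], with higher-dimensional versions in [Kl, Do]. We give a short proof for an arbitrary background metric. Area means Hausdorff measure of codimension one.

**Lemma 5.1.** *Let $(X^n,g)$ be complete, $K\subset X$ compact, and $0<\eta<1$. There is a constant $C$ with the following property. Let $Z$ be a compact smooth domain whose volume and boundary area $a$ are at most $1/C$. Then there is a closed set $Y\subset\overline{X\setminus Z}$, with bounded complement, such that*
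$$\operatorname{Area}(\partial Y)+\operatorname{Vol}\big(X\setminus(Y\cup Z)\big)\le Ca,$$
*and the length metric of $Y$ is at most $d_g+\eta$ on $Y\cap K$.*

*Proof.* Let $K'$ be a compact set containing the $1$-neighborhood of every minimizing geodesic between points of $K$. Fix $\iota<\eta/10$ smaller than half the injectivity radius near $K'$. Cover $K'$ by finitely many balls $B_j$ of radius $s\ll\iota$.

Call $y\in B(x,\iota)$ *hidden from $x$* if the segment from $x$ to $y$ meets $\partial Z$. By the area formula in polar coordinates, the hidden set has volume at most $C\int_{\partial Z}d(x,\cdot)^{1-n}$. The average of this bound over $x\in B_j$ is at most $Ca$. Choosing points independently at random, we therefore find $x_j\in B_j\setminus Z$ such that each hidden set has volume at most $Ca$ and no $x_k$ is hidden from any $x_j$.

Let $\Gamma$ be the graph formed by the $x_j$ and all segments of length less than $\iota$ between them. It is disjoint from $Z$. On $Y_0=\overline{X\setminus Z}$, let $w$ be the intrinsic distance from $\Gamma\cup(Y_0\setminus K')$. A point of $Y_0\cap B_j$ that is not hidden from $x_j$ has $w\le2s$. Thus $\operatorname{Vol}(w>2s)\le Ca$. By the coarea formula, there is $t\in(2s,3s)$ with $\operatorname{Area}(w=t)\le Ca$. The set $Y=\{w\le t\}$ satisfies the area and volume bounds.

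Each point of $Y\cap K$ is joined within $Y$ to a vertex of $\Gamma$ by a path of length at most $3s+\iota/2$. Given two such points, divide a minimizing geodesic between them into pieces of length at most $\iota/2$, and replace the division points by vertices within distance $2s$. This gives a connecting path in $Y$ whose length exceeds $d_g$ by at most $4\iota+C(K)s/\iota$. Choose $s$ so that this is less than $\eta$. ∎

**Theorem 5.2.** *Under the hypotheses of Theorem B, suitable pullbacks of $\omega_i$ converge to $\omega_0$ after excision, with deficits $\varepsilon_i$.*

*Proof.* Pull back by the automorphisms of Theorem 4.3, and fix $0<s<1/4$. By (1.2), (4.6) and the coarea formula, $|h_i|$ has a regular value $s_i\in(s,2s)$ with
$$\operatorname{Area}(|h_i|=s_i)\le\frac Cs\Big(\int_\Omega|\nabla h_i|^2\Big)^{1/2}|\{|h_i|\ge s\}|^{1/2}\le C\Big(\frac{\varepsilon_i}{s^2}\Big)^{\frac{2m-1}{2m-2}}.$$
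By (1.2), the domain $\{|h_i|\ge s_i\}$ has volume at most $C\varepsilon_i/s^2$ in both metrics. Apply Lemma 5.1 to it with $\eta=s$, and let $Z_i$ be the complement of the resulting set $Y$.

For large $i$ we then have $|h_i|\le2s$ off $Z_i$, and $\operatorname{Area}(\partial Z_i)\le C_s\varepsilon_i^{(2m-1)/(2m-2)}$. Both volumes of $Z_i$ tend to zero, so $X\setminus Z_i$ becomes $s$-dense. The length metric of $\omega_i$ on $X\setminus Z_i$ differs from the distance of $\omega_0$ by $O(s)$.

Letting $s\to0$ sufficiently slowly with $i$, depending on $(\xi_i)$, gives all four properties. ∎

**Theorem 5.3.** *Under the hypotheses of Theorem C, a subsequence of $g_i$ converges after excision, with deficits $\varepsilon_i$, to a smooth scalar-flat AE Kähler metric in the same class.*

*Proof.* We compactify the metrics while keeping $R\ge0$, and then apply the results for models of type (b). We may assume that $\tau<m$ and that $r_0$ is large. Let $\omega_i$ be the Kähler forms, with the Euclidean form normalized as $dd^c|z|^2$. By (1.1), $\int_XR(\omega_i)\omega_i^m=C_m\varepsilon_i$.

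**Part 1: potentials on the end.** The current $\beta_i=z_*\omega_i-dd^c|z|^2$ on $\mathbb C^m$ is closed. By Stokes' theorem and (1.3), its mass on $\{|z|\le2r_0\}$ is uniformly bounded. Let $\phi_i$ be the Newton potential of $\operatorname{tr}\beta_i$, renormalized by an additive constant if $m=2$. The current $\beta_i-dd^c\phi_i$ is closed and trace-free, hence harmonic. It decays at infinity, so it vanishes.

By (1.3) and Schauder estimates, $|\partial^k\phi_i|\le C|z|^{2-\tau-k}$ for $k\le4$ and $|z|\ge2r_0$, with the corresponding Hölder bounds. Along a subsequence, $\phi_i\to\phi$ in $C^{4,1/2}_{\rm loc}$ there. The metric $dd^c(|z|^2+\phi)$ is scalar-flat, and therefore smooth.

**Part 2: a cap with nonnegative scalar curvature.** A radial potential $\Psi$, viewed as a function of $\log|z|^2$, is described by $x=\Psi'$ and $q(x)=x^m-x^{m-1}\Psi''$. Its scalar curvature is $x^{1-m}q''(x)$. Choose a smooth $q$ on $[0,4]$ such that:

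- $q=0$ on $[0,1]$, and $x^{1-m}q''$ is nondecreasing near $1$;
- $q''>0$ on $(1,4]$, and $q<x^m$ on $(0,4)$;
- $q=x^{m+1}/4$ near $4$.

Such a function is obtained by rounding off the convex function made from $0$, the tangent line of $x^{m+1}/4$ at $3$, and $x^{m+1}/4$ itself. The last profile is that of a Fubini–Study metric. Hence $dd^c\Psi$ extends smoothly to $\mathbb{CP}^m$. We have $\Psi=|z|^2$ on the closed unit ball, and the scalar curvature is positive on its complement in $\mathbb{CP}^m$.

Write $\mathcal S(u)=R(dd^cu)$, $p=\Psi-|z|^2$, and $|u|_4=\sum_{k=2}^4|\partial^ku|$. The function $p$ solves a regular fourth order ODE with source $\mathcal S(\Psi)$ and zero Cauchy data at $|z|=1$. The source is monotone near $|z|=1$. By Gronwall's inequality, $|p|_4\le C\mathcal S(\Psi)$ on $\{1\le|z|\le2\}$. For $u$ small in $C^4$, Taylor's formula gives on this annulus
$$\mathcal S(\Psi+u)\ge\mathcal S(|z|^2+u)+\mathcal S(\Psi)-C|p|_4|u|_4\ge\mathcal S(|z|^2+u).\tag{5.1}$$

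Let $\zeta$ be a cutoff equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. On $\bar X=X\cup\mathbb{CP}^{m-1}$, define $\bar\omega_i=\omega_i$ for $|z|\le L$, and
$$\bar\omega_i=dd^c\big(L^2\Psi(z/L)+\zeta(|z|/L)\,\phi_i\big)\qquad\text{for }|z|\ge L.$$
After rescaling by $L$, the term containing $\phi_i$ is $O(L^{-\tau})$ in $C^4$. Fix $L$ large, independently of $i$. Then $\bar\omega_i$ is Kähler. It has $R\ge0$ for $|z|\le2L$ by (5.1), and $R>0$ for $|z|\ge2L$.

The differences $\bar\omega_i-\bar\omega_1$ are compactly supported and exact on $X$. The map $H_c^2(X)\to H^2(X)$ is injective, because the end is simply connected. So all $\bar\omega_i$ lie in one Kähler class.

**Part 3: the limit.** Let $\chi$ be a cutoff equal to $0$ for $|z|\le L/2$ and to $1$ for $|z|\ge L$. Put
$$\nu_i=a_i\,\chi\,R(\bar\omega_i)\,\bar\omega_i^m,$$
where $a_i=1+O(\varepsilon_i)$ restores the total mass. Since $\chi R(\bar\omega_i)$ is uniformly bounded,
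$$R(\bar\omega_i)\,\bar\omega_i^m\ge\nu_i-C\varepsilon_i\,\bar\omega_i^m.\tag{5.2}$$
By Part 1, $\nu_i$ converges in $C^{0,1/2}$ to a smooth form $\nu\ge0$ that vanishes for $|z|\le L$.

Lemma 3.3 gives a smooth model $\omega_0$ on $\bar X$ for the data $(0,\nu)$. By (5.2), $\delta(\bar\omega_i)\to0$ for these data. Theorem 3.4 and Lemma 2.1 show that $\bar\omega_i\to\omega_0$ in $L^1$. In particular $\omega_0=dd^c(|z|^2+\phi)$ for $2r_0<|z|<L$. These two metrics therefore patch to a smooth scalar-flat AE Kähler metric $g$ on $X$. It lies in the given class, because the class is detected on $\{|z|<L\}$.

**Part 4: excision.** The implicit function theorem gives models $\omega_i^0$ for the data $(0,\nu_i)$, with $\omega_i^0\to\omega_0$ in $C^2$. Let $\mathcal D_i$ compare $\bar\omega_i$ with $\omega_i^0$. By Theorem 3.4, $\mathcal D_i\to0$.

We claim that $\mathcal D_i\le C\varepsilon_i$ for large $i$. Otherwise (5.2) lets us apply Proposition 4.2. Since $\ker\mathcal L=\mathbb R$, it would make a sequence of unit $L^2$-norm converge to zero, which is impossible.

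By Lemma 2.1 and Proposition 4.1, inequality (1.2) now holds for $h_i=\bar\omega_i-\omega_i^0$. For fixed $s>0$ and large $i$, the set $\{|h_i|\ge s\}$ lies in $\{|z|<L/2\}$. Outside that region, $g_i\to g$ uniformly by Part 1 and (1.3). The proof of Theorem 5.2 applies, with Lemma 5.1 used on $(X,g)$ for compact sets $K$ that exhaust $X$ sufficiently slowly. ∎

## 6. Examples Showing That the Rates Are Optimal

Let $(X,\omega_0)$ be a compact cscK manifold with $\operatorname{Aut}_0(X)$ trivial, so that $\ker\mathcal L=\mathbb R$. Fix a point $o$. Let $d^2$ be a smooth function, positive off $o$, that equals the squared distance to $o$ near $o$. For small $\lambda>0$ put
$$\beta_\lambda=\lambda^{-2}(1+d^2/\lambda^2)^{-m-1/4}.$$
Then $\int\beta_\lambda\le C\lambda^{2m-2}$. Solve $\mathcal Lv_\lambda=-\beta_\lambda+\int\beta_\lambda$. The Green function and Schauder estimates for $\mathcal L$ give
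$$|\nabla^kv_\lambda|\le C_k\lambda^{2m-2}(\lambda+d)^{4-2m-k}\qquad(k\ge2).$$

For a small fixed $a>0$, the tensor $h_\lambda=a\,dd^cv_\lambda$ has $|h_\lambda|\le1/2$. The nonlinear terms in $R(\omega_0+h_\lambda)$ are bounded by
$$Ca^2\lambda^{4m-4}(\lambda+d)^{2-4m}\le Ca^2\beta_\lambda.$$
They are absorbed by the linear term $a\beta_\lambda$. Hence
$$R(\omega_0+h_\lambda)\ge\bar R-\varepsilon,\qquad\varepsilon=C\lambda^{2m-2}.$$

After rescaling by $\lambda$, the tensors $h_\lambda$ subconverge smoothly to a tensor on $\mathbb C^m$ whose trace has nowhere vanishing Laplacian. Therefore
$$\int|\nabla h_\lambda|^2\ge C^{-1}\lambda^{2m-2}\ge C^{-1}\varepsilon,$$
and the power of $\varepsilon$ in Theorem A cannot be improved.

For the same reason, $|h_\lambda|\ge C^{-1}$ on a ball of radius $\lambda/C$. Any excised set satisfying properties 1 and 2 of the definition eventually contains this ball and has small volume. By the isoperimetric inequality, its boundary has area at least $C^{-1}\varepsilon^{(2m-1)/(2m-2)}$. So the exponent in Theorem B is optimal as well.
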